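# A CLT FOR BANDED SAMPLE COVARIANCE MATRICES WITH ARBITRARY BANDWIDTH

Claude

*Autonomous unpublished manuscript*

We study the sample covariance matrix of $n$ independent samples of length $p$ from a stationary sequence with summable cumulants, banded at width $b$. We prove a central limit theorem for traces of powers under the sole condition $np\to\infty$, with or without subtraction of the sample mean, and we compute the covariance whenever $b\to\infty$. Our main result is that the theorem extends to smooth test functions, for every such sequence, if and only if $p$ grows at most polynomially in $n+b$. For linear processes no upper bound on $p$ is needed.

**1. Introduction.** Banding a sample covariance matrix means deleting the entries at distance more than $b$ from the diagonal. Bickel and Levina [6] showed that this can restore consistency when the dimension $p$ is large compared with the sample size $n$. Anderson and Zeitouni [2] proved that the traces of powers of the banded matrix are asymptotically Gaussian, for stationary data with summable joint cumulants, when $b\to\infty$ and $b/n\to0$. Their theorem is limited to narrow bands, to polynomial test functions and to a known mean. They pose the case of an estimated mean as an open problem ([2], Section 9, comment 2).

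The other results we know of on the spectral distribution of this model are laws of large numbers for independent entries. Bai and Zhang [5] treat $b/n\to0$, and Jurczak [8] treats $b$ proportional to $n$ with $n/p\to0$. Fluctuations are much better understood without banding. See Bai and Silverstein [3], Chen and Pan [7] for $p\gg n$, Zheng, Bai and Yao [14] for the effect of the sample mean, and Yin and Zhou [13] for dependent coordinates. For band matrices with independent entries, see [1, 10, 12]. Our matrix has dependent entries, and a single observation perturbs it by a matrix of large rank.

We keep the assumption of [2] on the data and remove all three limitations. Theorem 2.3 treats polynomials for every bandwidth, and it solves the problem of the estimated mean. Theorem 2.4 determines exactly for which $(n,b,p)$ polynomials can be replaced by smooth functions. To our knowledge both halves of it are new even when $b/n\to0$. Theorem 2.5 shows that, for the examples given in [2], two derivatives suffice and $p$ may grow at any rate.

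**2. The model and the main results.** All limits are taken along a sequence of triples $(n,b,p)$ of positive integers.

ASSUMPTION 2.1. We have $b\le p$ and $np\to\infty$.

Write $\mathbf C$ for joint cumulants. The following is the hypothesis of [2].

ASSUMPTION 2.2. The real stationary sequence $\{Z_j\}_{j\in\mathbb Z}$ has mean zero and moments of all orders, and
$$\sum_{j_1,\dots,j_r}|\mathbf C(Z_0,Z_{j_1},\dots,Z_{j_r})|<\infty\qquad\text{for every } r\ge1.$$

2.1. *Random matrices.* Let $X$ be the $n\times p$ matrix whose rows are independent copies of $(Z_1,\dots,Z_p)$. In the *uncentered case* put $H=I_n$ and $N=n$. In the *centered case*, where $n\ge2$, put $H=I_n-n^{-1}\mathbf 1\mathbf 1^T$ and $N=n-1$. Every result below applies to both cases.

Let $B_{jk}=\mathbf 1_{|j-k|\le b}$ for $1\le j,k\le p$. With $\circ$ the entrywise product, set
$$L=\max(n,b),\qquad A=B/L,\qquad M=A\circ(X^THX),$$
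$$\sigma=\frac{\sqrt{np}}{L},\qquad \xi(f)=\frac{\operatorname{tr}f(M)-\mathbf E\operatorname{tr}f(M)}{\sigma}.$$
If $b\le n$, then $M$ is the matrix $Y$ (or $\tilde Y$) of [2], and $\sigma=\sqrt{p/n}$.

We say that *the CLT holds* on a real vector space of functions if each $f$ in it satisfies
$$\limsup\mathbf E\xi(f)^2<\infty,\qquad \mathbf Ee^{i\xi(f)}-e^{-\mathbf E\xi(f)^2/2}\to0.$$
If the covariances converge, this means that the finite-dimensional distributions of $\xi$ converge to those of a centered Gaussian process.

2.2. *The coefficients $V_{kl}$.* Let $R(j)=\operatorname{Cov}(Z_0,Z_j)$. Let $R^{(m)}$ be its $m$th convolution power, with $R^{(0)}=\delta_0$. Put
$$\rho_m=R^{(m)}(0),\qquad Q_{ij}=\sum_{l}\mathbf C(Z_i,Z_0,Z_{j+l},Z_l),\qquad q_{mm'}=\sum_{i,j}R^{(m)}(i)\,Q_{ij}\,R^{(m')}(j).$$
The equations
$$\mathsf K=sA+sA\operatorname{diag}(g_j)\,\mathsf K,\qquad h_j=N\mathsf K_{jj},\qquad g_j=\sum_{m\ge0}\rho_{m+1}h_j^m \tag{1}$$
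determine recursively a $p\times p$ matrix $\mathsf K(s)$ of formal power series. Let $\mathsf U(s,t)$ be diagonal, with entries $\sum_{m,m'\ge0}\rho_{m+m'+2}h_j(s)^mh_j(t)^{m'}$. Define $V_{kl}$ by
$$\sum_{k,l\ge1}V_{kl}\frac{s^kt^l}{kl}=-2\log\det\Big(I-N\big(\mathsf K(s)\circ\mathsf K(t)\big)\mathsf U(s,t)\Big)+\frac1n\sum_{j=1}^p\sum_{m,m'\ge0}q_{mm'}h_j(s)^{m+1}h_j(t)^{m'+1}. \tag{2}$$

2.3. *The theorems.*

THEOREM 2.3 (Polynomials). *Let Assumptions 2.1 and 2.2 hold.*

(i) *The CLT holds on the polynomials. For fixed $r\ge3$ and $k_1,\dots,k_r$,*
$$\mathbf C\big(\xi(x^{k_1}),\dots,\xi(x^{k_r})\big)=O(n^{-1/2}p^{1-r/2}).$$

(ii) *If $b\to\infty$, then $\mathbf E\xi(x^k)\xi(x^l)=\sigma^{-2}V_{kl}+o(1)$. This converges whenever $b/n$, $b/p$ and $N/n$ converge in $[0,\infty]$.*

(iii) *If $b\to\infty$ and $b/n\to0$, then $\mathbf E\xi(x^k)\xi(x^l)\to kl\,(2\rho_{k+l}+q_{k-1,l-1})$.*

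In the uncentered case, (i) and (iii) recover Theorem 2.4 of [2]. In the centered case they show that its conclusion remains true without change.

Let $\mathcal F$ be the space of smooth functions on $\mathbb R$ each of whose derivatives has at most polynomial growth. It contains the polynomials and the Schwartz functions.

THEOREM 2.4 (Smooth functions). *Let Assumption 2.1 hold.*

(i) *If $\log p=O(\log(n+b))$, then the CLT holds on $\mathcal F$ for every sequence satisfying Assumption 2.2.*

(ii) *Otherwise there are a sequence satisfying Assumption 2.2, with $|Z_j|\le1$, and a Schwartz function $f$ such that $\xi(f)$ is not tight.*

Now let $Z_j=\sum_l\psi(j+l)W_l$, where $\psi$ is summable and the $W_l$ are i.i.d. with mean zero, variance one and moments of all orders. Such a *linear process* satisfies Assumption 2.2 ([2], Section 2.4).

THEOREM 2.5 (Linear processes). *For a linear process, if $b\le p$ and $n+b\to\infty$, the CLT holds on the $C^2$ functions whose second derivative has at most polynomial growth.*

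Call $f$ *approximable* if for every $\delta>0$ some polynomial $P$ satisfies $\limsup\mathbf E\xi(f-P)^2\le\delta$. By the triangle inequality, the CLT and the convergence of covariances both pass from polynomials to approximable functions. We prove Theorems 2.4(i) and 2.5 by proving approximability, a strategy familiar from [1, 12]. Under the conditions for convergence in Theorem 2.3, the limiting covariance is therefore the continuous extension of the one for polynomials.

2.4. *Structure of the paper.* Sections 3–5 prove Theorem 2.3, in the set partition formalism of [2]. Section 6 contains the main analytic step, a variance bound based on the effect of one observation on a determinant. Theorems 2.4 and 2.5 are proved in Sections 7 and 8. Constants may depend on the law of $\{Z_j\}$, but not on $(n,b,p)$.

**3. A combinatorial estimate.**

3.1. *Partitions and graphs.* Let $k=k_1+\dots+k_r$. Divide $\{1,\dots,2k\}$ into consecutive intervals $J_1,\dots,J_r$ of lengths $2k_1,\dots,2k_r$. Let $\Pi_0$ consist of the pairs $\{2t-1,2t\}$. Let $\Pi_1$ pair each even element with its cyclic successor in its interval. A partition $\Pi$ is *admissible* if it has no singletons and the join $\Pi_0\vee\Pi_1\vee\Pi$ has one part. For such $\Pi$ put
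$$a=\#(\Pi_0\vee\Pi),\qquad c=\#(\Pi_1\vee\Pi),\qquad d=k+1-a-c.$$

Define a connected bipartite multigraph $\Gamma$ as follows. Its *row vertices* are the parts of $\Pi_0\vee\Pi$, and its *column vertices* are the parts of $\Pi_1\vee\Pi$. Each $P\in\Pi$ is an edge between the two vertices containing it.

Reading $J_\alpha$ in order gives a closed walk on $\Gamma$, which crosses $P$ exactly $\#(P\cap J_\alpha)$ times. A part is *shared* if at least two walks cross it. If $\beta=\#\Pi-a-c+1$ is the dimension of the cycle space of $\Gamma$, then
$$2d=2\beta+\sum_{P\in\Pi}(\#P-2)\ge0. \tag{3}$$

PROPOSITION 3.1. *We have $c\le k-r+1$. If $r\ge2$, then $2d\ge r$. Equality $2d=r$ requires $r=2$ and one of the following:*

(a) *$\Pi$ consists of pairs and $\Gamma$ has exactly one cycle;*

(b) *$\Gamma$ is a tree, one part has two elements in each of $J_1,J_2$, and the other parts are unshared pairs.*

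The bound $2d\ge r$ is contained in the proof of [2], Proposition 3.1. We give a different argument, which also yields the equality cases.

3.2. *Proof of Proposition 3.1.* Each of the $k$ pairs of $\Pi_1$ lies in one interval, while the parts of $\Pi_1\vee\Pi$ connect all $r$ intervals. This takes at least $r-1$ mergers, so $c\le k-r+1$.

Let $r\ge2$, and consider the matrix $(\#(P\cap J_\alpha))_{\alpha,P}$ over $\mathbb F_2$. Its rows belong to the cycle space. Choose $F\subset\Pi$ indexing a basis of its column space; then $\#F\le\beta$. Call a walk *odd* if its row is nonzero, and *even* otherwise.

Assign each odd walk to a part in $F$ that it crosses. Assign each even walk to a shared part that it crosses. Give $P$ the capacity $\#P$ if $P\in F$, and $\#P-2$ otherwise. By (3), the total capacity is at most $2d$.

No capacity is exceeded. This is clear for $P\in F$. Suppose $P\notin F$ receives $e\ge1$ walks, necessarily even. If $e=1$, then $\#P\ge3$ because $P$ is shared. If $e\ge2$, then $\#P\ge2e\ge e+2$. Hence $r\le2d$.

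Suppose $r=2d$. Then $\#F=\beta$ and all capacities are filled, for every choice of $F$ and of the assignment. So each $P\in F$ is crossed once by each of $\#P$ odd walks. None of these crosses another part in $F$, since it could otherwise be reassigned. Every nonzero column belongs to some basis, so no even walk crosses a part with nonzero column.

Assume there is an even walk. The part to which it is assigned has zero column and is filled. By the count above it has four elements and receives two even walks. Neither of them crosses another shared part, again because it could be reassigned. Connectedness gives $r=2$, and (3) gives (b).

Assume instead that all walks are odd. Then all parts outside $F$ are pairs. The supports of the columns in $F$ partition $\{1,\dots,r\}$ into sets of size at least two. The column of a shared pair is a sum of these columns, so it equals one of them. Connectedness gives $\beta=\#F=1$. Since $\Gamma$ has no loops, a nonzero row has at least two nonzero entries. Thus some pair outside $F$ has the all-ones column. So $r=2$, and (3) gives (a). $\square$

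**4. Cumulant calculations.** For $\mathbf j\in\mathbb Z^m$ and a partition $\Pi$ of $\{1,\dots,m\}$, put $C_\Pi(\mathbf j)=\prod_{P\in\Pi}\mathbf C(Z_{j_t}:t\in P)$. Let $\mathbb Z^\Pi$ be the group of vectors that are constant on each part. By stationarity and Assumption 2.2, $C_\Pi$ is an absolutely summable function on $\mathbb Z^m/\mathbb Z^\Pi$.

4.1. *Traces.* We use the formula of Leonov and Shiryaev [9]. It says that the joint cumulant of several products is the sum, over the partitions of the factors that connect all the products, of the products of the cumulants of the parts. The rows of $X$ are centered and independent, so it gives
$$\mathbf C(\operatorname{tr}M^{k_1},\dots,\operatorname{tr}M^{k_r})=L^{-k}\sum_{\Pi\text{ admissible}}\mathcal H(\Pi)\,\mathcal B(\Pi), \tag{4}$$
$$\mathcal H(\Pi)=\sum_{\mathbf i\in\mathbb Z^\Pi\cap[1,n]^{2k}}\ \prod_{t=1}^kH(i_{2t-1},i_{2t}),\qquad \mathcal B(\Pi)=\sum_{\mathbf j\in\mathbb Z^{\Pi_1}}B(\mathbf j)C_\Pi(\mathbf j).$$
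Here $B(\mathbf j)=\prod_tB(j_{2t-1},j_{2t})$, with $B$ extended by zero outside $[1,p]^2$. For $H=I$ this is [2], Proposition 5.2.

The entries of $H$ are bounded by 1, and its absolute row sums by 2. Summing along a spanning forest gives $|\mathcal H(\Pi)|\le2^kn^a$.

Let $\mathbf u$ run over representatives of $\mathbb Z^{\Pi_1}/\mathbb Z^{\Pi_1\vee\Pi}$. This group embeds in $\mathbb Z^{2k}/\mathbb Z^\Pi$, so $\kappa(\Pi):=\sum_{\mathbf u}|C_\Pi(\mathbf u)|$ is finite. We have
$$\mathcal B(\Pi)=\sum_{\mathbf u}C_\Pi(\mathbf u)\,\Sigma(\mathbf u),\qquad \Sigma(\mathbf u):=\sum_{\mathbf x\in\mathbb Z^{\Pi_1\vee\Pi}}B(\mathbf u+\mathbf x)\le p(2b+1)^{c-1}. \tag{5}$$
For the inequality, sum along a spanning tree of the column vertices formed by pairs of $\Pi_0$. The term of (4) indexed by $\Pi$ is therefore bounded in absolute value by
$$6^k\kappa(\Pi)\,p\,n^aL^{c-1-k}=6^k\kappa(\Pi)\,p\,(n/L)^aL^{-d}. \tag{6}$$

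4.2. *Polynomials in one row.* For $e\in\mathbb Z\sqcup\mathbb Z^2$ define $\mathcal Z_e$ by $\mathcal Z_j=Z_j$ and $\mathcal Z_{(j,k)}=Z_jZ_k-R(j-k)$.

LEMMA 4.1. *Partition $\mathbb Z$ into intervals $I$ of equal length. Let $a_I\ge0$ be supported on $I\sqcup I^2$, and let*
$$\Xi_I=\sum_{e_1,\dots,e_q}c_I(e_1,\dots,e_q)\,\mathcal Z_{e_1}\cdots\mathcal Z_{e_q},\qquad |c_I(e_1,\dots,e_q)|\le\prod_t a_I(e_t),$$
*with complex coefficients. Then, with constants independent of the length,*
$$\|\Xi_I\|_{L^s}\le C_{q,s}\|a_I\|_2^q\quad(1\le s<\infty),\qquad \operatorname{Var}\sum_I\Xi_I\le C_q\sum_I\|a_I\|_2^{2q}.$$
*The same constants serve for every centered stationary sequence whose cumulants are dominated in absolute value by those of $\{Z_j\}$.*

PROOF. Fix which factors are linear and which are quadratic, and list all their indices as $\mathbf j$. The expectation of a product of the $\mathcal Z_e$ is the sum of $C_\Pi(\mathbf j)$ over the partitions in which every part meets at least two factors. Indeed, centering removes the other partitions.

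Write $\mathbf j=\mathbf u+\mathbf x$, with $\mathbf u$ a coset representative and $\mathbf x\in\mathbb Z^\Pi$. Fix $\mathbf u$. Each free coordinate of $\mathbf x$ occurs in at least two factors $a_I(e_t)$. Each factor, as a function of the coordinates occurring in it, has $\ell^2$ norm at most $\|a_I\|_2$. Apply the inequality $\sum_x\prod_tf_t(x)\le\prod_t\|f_t\|_2$, valid for two or more nonnegative factors, one coordinate at a time. This bounds the sum over $\mathbf x$ by the product of the norms. Summing over $\mathbf u$ against $|C_\Pi(\mathbf u)|$ proves the first claim for even $s$, and hence for all $s$.

In $\operatorname{Cov}(\Xi_I,\Xi_{I'})$, only partitions with a part meeting both groups of factors remain. For fixed $\mathbf u$, this part forces $I'$ to meet a fixed translate of $I$. So there are at most two $I'$ for each $I$, and conversely. Now use $2\|a_I\|_2^q\|a_{I'}\|_2^q\le\|a_I\|_2^{2q}+\|a_{I'}\|_2^{2q}$. $\square$

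**5. Limit calculations and proof of Theorem 2.3.**

5.1. *Higher cumulants.* Since $c-1-k+r\le0$ and $L\ge n$, the product of (6) with $\sigma^{-r}$ is at most
$$Cp^{1-r/2}n^{a-r/2}L^{c-1-k+r}\le Cp^{1-r/2}n^{r/2-d}.$$
By Proposition 3.1, this is $O(1)$ for $r=2$ and $O(n^{-1/2}p^{1-r/2})$ for $r\ge3$. The method of moments, applied along subsequences on which the variance converges, proves (i).

5.2. *Weights of the dominant terms.* Let $r=2$ and $b\to\infty$. By (6), the terms with $d\ge2$ are $O(\sigma^2/L)$. Only cases (a) and (b) remain. In case (a) there is a shared pair, so both walks are odd. Each walk then goes once around the cycle, and every other edge is crossed twice by a single walk.

Fix $\mathbf u$ in (5). If $B(\mathbf u+\mathbf x)\ne B(\mathbf x)$, then either a coordinate of $\mathbf x$ is within $O(1)$ of $1$ or $p$, or some $|x_{2t-1}-x_{2t}|$ is within $O(1)$ of $b$. For large $b$ such a pair joins distinct column vertices and can be included in the spanning tree. Thus
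$$\Sigma(\mathbf u)-\Sigma(0)=O(b^{c-1}+pb^{c-2})=o(pb^{c-1}).$$
By dominated convergence, the term indexed by $\Pi$ equals, up to $o(\sigma^2)$, its *weight*
$$L^{-k}\,\mathcal H(\Pi)\,\Sigma(0)\sum_{\mathbf u}C_\Pi(\mathbf u). \tag{7}$$

Here $\mathcal H(\Pi)$ factors over row vertices, and the last sum factors over column vertices. At a vertex whose $m$ edges are all pairs, these pairs and those of $\Pi_0$ (or $\Pi_1$) form one alternating cycle. The factor is then $\operatorname{tr}H^m=N$ (or $\rho_m$).

So (7) is obtained by giving each column vertex a position in $\{1,\dots,p\}$, multiplying the following factors, and summing over the positions:

- $A(j,j')$ for each passage of a walk from position $j$ through a row vertex to position $j'$;
- $N$ for each row vertex, and $\rho_m$ for each column vertex of degree $m$.

The two ends of the shared edge in case (b) are exceptions. The row end has the factor $\sum_iH_{ii}^2=N^2/n$. The column end has the factor $q_{mm'}$, where $m$ and $m'$ count its other edges in the first and second walk.

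5.3. *Summing the weights.* Mark each passage of the first walk by $s$, and each passage of the second by $t$. An *excursion* is the stretch of a walk from the first to the second crossing of an unshared pair. It is the contour walk of a planted plane tree.

Define three generating functions.

- $h_j$ is the total weight of excursions from a column vertex at position $j$.
- $g_j$ is the total weight of excursions from a row vertex whose first step leads to position $j$.
- $\mathsf K(j,j')$ is the total weight of going from position $j$ to a row vertex, making any number of excursions from it, and leaving to position $j'$.

In $h_j$ and $g_j$ the factors at the starting vertex are omitted. In $\mathsf K$ the factor $N$ of the row vertex and the factors of the two endpoints are omitted. Decomposing an excursion at the first vertex it reaches gives exactly (1).

Consider case (a) with $m$ row vertices on the cycle, and mark one of them. Rotating $J_1$ and $J_2$ by even amounts preserves weights. Exactly one of the $k_1k_2$ rotations makes both walks begin with their cycle step into the marked vertex.

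A configuration normalized in this way is specified by the relative direction of the walks (two choices) and by an arbitrary list of excursions for each walk at each vertex of the cycle. All such data occur, because at each cycle vertex the two lists close up into a single alternating cycle. A row vertex of the cycle contributes the matrix $N\,\mathsf K(s)\circ\mathsf K(t)$, and a column vertex contributes $\mathsf U(s,t)$. The weights, divided by $k_1k_2$, therefore add up to
$$\frac2m\operatorname{tr}\Big(N\big(\mathsf K(s)\circ\mathsf K(t)\big)\mathsf U(s,t)\Big)^m.$$
Summing over $m\ge1$ gives the first term of (2).

In case (b), rotate so that both walks begin along the shared edge. If its column end is at position $j$, the row end contributes $(N^2/n)\mathsf K_{jj}(s)\mathsf K_{jj}(t)=h_j(s)h_j(t)/n$. The column end contributes $\sum q_{mm'}h_j(s)^mh_j(t)^{m'}$. This gives the second term of (2), and the formula in (ii) follows.

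Since $a+c=k$, the weight (7) divided by $\sigma^2$ is a constant times
$$\Big(\frac Nn\Big)^{\iota}\Big(\frac NL\Big)^{a-1}\Big(\frac bL\Big)^{c-1}\frac{\Sigma(0)}{pb^{c-1}},$$
where $\iota=1$ in case (a) and $\iota=2$ in case (b). Scale one position by $p$, and its differences from the others by $b$. The last ratio becomes a Riemann sum, which converges to the volume of a bounded polytope when $b/p$ converges. This completes (ii).

If $b/n\to0$, only terms with $c=1$ survive. For these, $\Sigma(0)=p$, the cycle in case (a) has $m=1$, and $h_j(s)$ reduces to $sN/n$. This gives (iii). $\square$

5.4. *Growth in the degree.* We shall need the following consequence.

LEMMA 5.1. *There is $C_0\ge1$ such that, for all $k\ge1$,*
$$\mathbf E\operatorname{tr}M^k\le\big(C_0^k+O_k(1/L)\big)\frac{np}L,\qquad \mathbf E\xi(x^k)^2\le C_0^{2k}+O_k(1/L).$$
*This remains true if $L$ is any number at least $\max(n,b)$.*

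PROOF. Apply (6) with $r=1$ and $r=2$; that bound uses only $L\ge\max(n,b)$. The terms with $d\ge r$ give the error terms. For $r=1$ the remaining terms are contour walks of trees, by (3). For $r=2$ they are of type (a) or (b).

Each remaining term is determined by the rotations, the relative direction, and a labeling of each step as outward, inward or shared. So there are at most $C^k$ of them. They involve only cumulants of orders two and four, so $\kappa(\Pi)\le C^k$. $\square$

**6. A variance estimate.** In this section $L\to\infty$ and $p\le L^D$, and constants may depend on $D$. An event is *overwhelming* if its complement has probability $O(L^{-q})$ for every $q$.

Fix $\epsilon=1/100$ and $\ell=\lceil L^{1+\epsilon}\rceil$. Partition $\mathbb Z$ into intervals of common length $\ell$ or $2\ell$, and call their intersections with $[1,p]$ *blocks*. Delete the entries of $A$ that join different blocks. In this section only, $A$ and $M$ denote the resulting block diagonal matrices. This deletion is an average of conjugations by diagonal sign matrices, so it does not increase any Schatten norm.

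PROPOSITION 6.1. *There are constants $m,\Lambda,C$ with the following property. For each integer $k\ge1$, all sufficiently large $L$, all $|x|\le L$ and all smooth $f$ supported in $[x-1,x+1]$,*
$$\sigma^{-1}\big(\operatorname{Var}\operatorname{tr}f(M)\big)^{1/2}\le C\|f\|_{C^m}\Big(L^{-1/4}+\mathbf 1_{|x|\le\Lambda}+\mathbf 1_{|x|>\Lambda}\Big(\frac{\Lambda}{2|x|}\Big)^{k}\Big).$$

The proof occupies the rest of the section.

6.1. *Removing one row.* Let $z$ be the last row of $X$, viewed as a column vector. Let $M_0$ be formed from the other rows, with the same $A$. Write $D_y=\operatorname{diag}(y)$. Then
$$M=M_0+D_yAD_y,\qquad y=\alpha z+\mu.$$
In the uncentered case, $\alpha=1$ and $\mu=0$. In the centered case, $\alpha^2=(n-1)/n$ and $\mu$ is $-\alpha$ times the mean of the other rows. In that case $\sqrt n\,\mu$ is a segment of a stationary sequence with covariance $R$, whose cumulants are dominated by those of $\{Z_j\}$.

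Put
$$\vartheta_j=(1+n\mu_j^2)^{1/2},\qquad \Theta=\operatorname{diag}(\vartheta_j),\qquad \omega_j=1+|\mu_j|+\sqrt{L/n}\,\|M_0e_j\|.$$
By independence of the rows, every $L^s$ norm of $M_0(j,k)$ is $O\big((n|R(j-k)|+\sqrt n)/L\big)$. Hence the $\omega_j$ have bounded moments of every order. Lemma 4.1 shows that $\sum_{|k-j|\le L}\vartheta_k^2$ differs from its mean by $O(\sqrt L)$ in every $L^s$. With $C_1=3R(0)+4$, the event
$$\Omega_0=\Big\{\omega_j\le L^\epsilon\ \text{ and }\sum_{|k-j|\le L}\vartheta_k^2\le C_1L\ \text{ for all } j\Big\}$$
is therefore overwhelming.

Let $\operatorname{Var}_z$ denote variance conditional on the first $n-1$ rows, and define the seminorm
$$[\![\Psi]\!]=\frac L{\sqrt p}\big(\mathbf E\,\mathbf 1_{\Omega_0}\operatorname{Var}_z\Psi\big)^{1/2}.$$
The Efron–Stein inequality and the symmetry of $M$ in the rows give
$$\sigma^{-1}\big(\operatorname{Var}\operatorname{tr}f(M)\big)^{1/2}\le[\![\operatorname{tr}f(M)]\!]+CL^{-1}\|f\|_\infty. \tag{8}$$

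From now on we work on $\Omega_0$. There
$$\|\Theta Ae_j\|^2\le C_1/L,\qquad \|\Theta A\Theta\|\le C_1, \tag{9}$$
the second bound by the Schur test with the vector $(\vartheta_j)$.

6.2. *A determinant identity.* Let $\zeta\in\mathbb C$ satisfy $|\operatorname{Re}\zeta|\le L+1$ and $0<\eta:=|\operatorname{Im}\zeta|\le1$. With $T=(R(j-k))_{j,k}$, put
$$G=(M_0-\zeta)^{-1},\qquad S=\alpha^2T+\mu\mu^T,\qquad U=yy^T-S,\qquad \Delta=U\circ G.$$
In the notation of Lemma 4.1, applied to $z$,
$$U_{jk}=\alpha^2\mathcal Z_{(j,k)}+\alpha\mu_k\mathcal Z_j+\alpha\mu_j\mathcal Z_k.$$

The perturbation $D_yAD_y$ is not small when $b$ is comparable to $L$, so we first factor out its average effect. Choose $s_j\in\mathbb R^p$ with $\langle s_j,s_k\rangle=S_{jk}$, and define $V:\mathbb C^p\to\mathbb C^p\otimes\mathbb C^p$ by $Ve_j=e_j\otimes s_j$. Then $S\circ G=V^T(G\otimes I)V$. The matrix $\hat M=M_0\otimes I+VAV^T$ is real symmetric, and
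$$\det\big(I+A(S\circ G)\big)=\frac{\det(\hat M-\zeta)}{\det(M_0-\zeta)^p}\ne0. \tag{10}$$
By the resolvent identity,
$$K:=\big(I+A(S\circ G)\big)^{-1}A=A-AV^T(\hat M-\zeta)^{-1}VA. \tag{11}$$
The matrices $K$ and $\Delta$ are complex symmetric and block diagonal. Since $D_yGD_y=S\circ G+\Delta$,
$$\det(M-\zeta)=\det(M_0-\zeta)\,\det\big(I+A(S\circ G)\big)\,\det(I+K\Delta). \tag{12}$$
Only the last factor depends on $z$.

For a symmetric matrix $E$ put
$$\nu_j(E)=L\max_k|E_{jk}|+\sqrt L\,\|\Theta Ee_j\|.$$
We have $\|V\Theta^{-1}\|^2=\max_jS_{jj}/\vartheta_j^2\le R(0)+1$. So (9) and (11) give
$$\|VAV^T\|\le C_2,\qquad \nu_j(K)\le C/\eta,\qquad \|\Theta K\Theta\|\le C/\eta. \tag{13}$$
These bounds hold with any real symmetric matrix in place of $M_0$. We also use
$$Ge_j=\zeta^{-1}(GM_0e_j-e_j). \tag{14}$$

6.3. *The nonlinear terms.*

LEMMA 6.2. *Let $\mathcal R(\zeta)=\log|\det(M-\zeta)|-\operatorname{Re}\operatorname{tr}K\Delta$. If $\eta\ge L^{-\epsilon}$, then $[\![\mathcal R(\zeta)]\!]\le CL^{-1/4}$.*

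PROOF. For $j,k$ in a block $I$, put $a_I(j,k)=|G_{jk}|$ and $a_I(j)=2\sum_k|G_{jk}||\mu_k|$. On $\Omega_0$, the restriction $\mu_I$ satisfies $\|\mu_I\|^2\le CL^{1+\epsilon}/n$. By (14),
$$\sum_k|G_{jk}||\mu_k|\le\eta^{-1}|\mu_j|+\eta^{-2}\|M_0e_j\|\,\|\mu_I\|\le CL^{4\epsilon}.$$
Hence $\|a_I\|_2\le CL^{4\epsilon}\sqrt{\#I}$. Also $|K_{jk}|\le CL^{\epsilon-1}$ by (13). So Lemma 4.1 applies to $\operatorname{tr}(K\Delta)^q$, with the arrays $CL^{\epsilon-1}a_I$. For $q\ge2$ it gives
$$\operatorname{Var}_z\operatorname{tr}(K\Delta)^q\le C_q\sum_I\big(L^{10\epsilon-2}\#I\big)^q\le C_q\,pL^{21\epsilon-3}\le C_q\,pL^{-5/2}. \tag{15}$$

By the same lemma, each entry of $K\Delta K$ is $O(L^{7\epsilon-3/2})$ in every conditional $L^s$ norm. The blocks have size at most $2\ell$. Thus, with overwhelming conditional probability, uniformly on $\Omega_0$ and in $\zeta$,
$$\|K\Delta K\|\le CL^{9\epsilon-1/2},\qquad \|\Delta\|\le\eta^{-1}\big(\max_jy_j^2+\max_jS_{jj}\big)\le CL^{3\epsilon}.$$
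On this event $\|(K\Delta)^2\|\le L^{-1/4}$ for large $L$, so the eigenvalues of $K\Delta$ have modulus at most $L^{-1/8}$. For a fixed integer $q_0\ge8(D+2)$, it follows that
$$\log|\det(I+K\Delta)|=\operatorname{Re}\sum_{q=1}^{q_0}\frac{(-1)^{q-1}}q\operatorname{tr}(K\Delta)^q+O(L^{-2}).$$

The left side, by (10) and (12), has conditional fourth moment bounded by a power of $L$. So does the sum on the right. The exceptional event therefore contributes $O(L^{-2})$ in conditional $L^2$. Now apply (12) and (15). $\square$

6.4. *The linear term.* For symmetric $E$ and $F$ not depending on $z$, Lemma 4.1 gives
$$\operatorname{Var}_z\operatorname{tr}E(U\circ F)\le C\big(\|E\circ F\|_{HS}^2+\|(E\circ F)\mu\|^2\big). \tag{16}$$
By (14),
$$|((E\circ G)\mu)_j|\le\eta^{-1}|E_{jj}||\mu_j|+\eta^{-2}n^{-1/2}\|\Theta Ee_j\|\,\|M_0e_j\|\le\eta^{-2}L^{-1}\nu_j(E)\,\omega_j.$$
Since also $\|Ge_j\|\le\eta^{-1}$, we obtain
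$$[\![\operatorname{tr}E(U\circ G)]\!]^2\le\frac{C}{\eta^4p}\,\mathbf E\,\mathbf 1_{\Omega_0}\sum_j\nu_j(E)^2\omega_j^2. \tag{17}$$
In particular,
$$[\![\operatorname{tr}K\Delta]\!]\le C\eta^{-3}. \tag{18}$$

We need a better bound far from the origin. Put $\Lambda=\max(4C_0,2C_2+4)$ and let $|x|>\Lambda$. Obtain $M_*$ from $M_0$ by replacing with zero all eigenvalues of modulus greater than $|x|/2$. Let $\mathcal N$ be their number. Define $G_*$ and $K_*$ from $M_*$, with the same $S$.

LEMMA 6.3. *For each $k\ge1$ and all large $L$, with $C$ independent of $k$,*
$$[\![\operatorname{tr}K\Delta-\operatorname{tr}K_*(U\circ G_*)]\!]\le C\eta^{-4}\Big(\frac\Lambda{2|x|}\Big)^k.$$

PROOF. Lemma 5.1, applied to the first $n-1$ rows, gives for large $L$
$$\pi:=\frac L{np}\mathbf E\mathcal N\le\Big(\frac2{|x|}\Big)^{4k}\frac L{np}\mathbf E\operatorname{tr}M_0^{4k}\le2\Big(\frac\Lambda{2|x|}\Big)^{4k}\le1.$$
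Put $F=G-G_*$ and $E=K-K_*$. Then $\|F\|_{HS}^2\le4\mathcal N/\eta^2$. The difference to be estimated is $\operatorname{tr}K(U\circ F)+\operatorname{tr}E(U\circ G_*)$.

By (13) and Cauchy–Schwarz in each row,
$$\|K\circ F\|_{HS}^2+\|(K\circ F)\mu\|^2\le\frac{C\|F\|_{HS}^2}{\eta^2nL}.$$
So (16) gives $[\![\operatorname{tr}K(U\circ F)]\!]^2\le C\eta^{-4}\pi$.

Next, (11) gives $E=-K_*(S\circ F)K$. Applying (13) to $K_*$, we get
$$\sum_j\nu_j(E)^2\le C\eta^{-2}L\,\|\Theta^{-1}(S\circ F)K\|_{HS}^2.$$
Splitting $T\circ F$ into its diagonals shows that
$$\|(T\circ F)K\|_{HS}\le\|R\|_1\|F\|_{HS}\max_j\|Ke_j\|\le C\eta^{-1}L^{-1/2}\|F\|_{HS}.$$
Moreover,
$$\|\Theta^{-1}D_\mu FD_\mu K\|_{HS}\le n^{-1/2}\|\Theta K\|\,\|F\|_{HS}\le C\eta^{-1}n^{-1/2}\|F\|_{HS}.$$
Therefore $\sum_j\nu_j(E)^2\le C\eta^{-6}L\mathcal N/n$.

We also have $\nu_j(E)\le C/\eta$ and $\mathbf E\omega_j^4\le C$. By Cauchy–Schwarz,
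$$\mathbf E\,\mathbf 1_{\Omega_0}\sum_j\nu_j(E)^2\omega_j^2\le C\eta^{-4}p\,\pi^{1/2}.$$
Since $\|M_*e_j\|\le\|M_0e_j\|$, the bound (17) holds for $G_*$ as well. It gives $[\![\operatorname{tr}E(U\circ G_*)]\!]^2\le C\eta^{-8}\pi^{1/2}$, and the lemma follows. $\square$

6.5. *Completion of the proof of Proposition 6.1.* We use a logarithmic form of the Helffer–Sjöstrand formula. Let $m\ge8$ be even, and let $\chi$ be a smooth function supported in $[-1,1]$ and equal to 1 near 0. Set
$$\tilde f(u+iv)=\chi(v)\sum_{j=0}^{m/2-1}\frac{(-1)^jv^{2j}}{(2j)!}f^{(2j)}(u).$$
The Laplacian of the sum telescopes, so $|\nabla^2\tilde f(\zeta)|\le C\|f\|_{C^m}\eta^{m-2}$. By Green's formula,
$$\operatorname{tr}f(M)=\frac1{2\pi}\int_{\mathbb C}\nabla^2\tilde f(\zeta)\big(\mathcal R(\zeta)+\operatorname{Re}\operatorname{tr}K\Delta\big)\,d^2\zeta.$$

We have $\big|\log|\det(M-\zeta)|\big|\le p(\eta^{-1}+\|M\|+|\zeta|)$. With (18), this gives $[\![\mathcal R(\zeta)]\!]\le L^{C_3}\eta^{-3}$ for all $0<\eta\le1$, where $C_3$ depends only on $D$. Choose $m$ with $\epsilon(m-5)\ge C_3+1$. Use this crude bound for $\eta<L^{-\epsilon}$ and Lemma 6.2 for $\eta\ge L^{-\epsilon}$. The integral containing $\mathcal R$ then has seminorm at most $C\|f\|_{C^m}L^{-1/4}$.

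By (18), the other integral has seminorm at most $C\|f\|_{C^m}$. Suppose now that $|x|>\Lambda$. The spectra of $M_*$ and $M_*\otimes I+VAV^T$ lie within distance $|x|/2+C_2<|x|-2$ of the origin. By (11), $\operatorname{Re}\operatorname{tr}K_*(U\circ G_*)$ is harmonic near the support of $\tilde f$. Its integral against $\nabla^2\tilde f$ is therefore zero. Subtract it and apply Lemma 6.3. Together with (8), this proves the proposition. $\square$

**7. Proof of Theorem 2.4.**

7.1. *Sufficiency.* The hypotheses imply $L\to\infty$ and, eventually, $p\le L^D$ for some $D$. Let $M$ again be the banded matrix, and let $f\in\mathcal F$.

Cut $\mathbb Z$ just after the odd multiples of $\ell$, the even multiples, or all multiples. Call the resulting block diagonal matrices $M^{(1)},M^{(2)},M^{(3)}$. A closed path with at most $L^\epsilon$ steps, each of size at most $b$, cannot cross two different cuts. Hence, for polynomials $P$ of degree at most $L^\epsilon$,
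$$\operatorname{tr}P(M)=\operatorname{tr}P(M^{(1)})+\operatorname{tr}P(M^{(2)})-\operatorname{tr}P(M^{(3)}). \tag{19}$$

Fix $\delta>0$. By Lemma 5.1 and Markov's inequality, all four matrices have norm at most $L^\delta$ on an overwhelming event. Its complement is negligible below, because all the traces involved have moments bounded by powers of $L$.

By Jackson's theorem, some $P$ of degree at most $L^\epsilon$ approximates $f$ on $[-L^\delta,L^\delta]$ to within
$$C_qL^{(\delta-\epsilon)q}\sup_{|x|\le L^\delta}|f^{(q)}(x)|.$$
Choose $q$ with $\epsilon q>D+3$, and then take $\delta$ small. The error is $O(L^{-D-2})$. Thus (19) holds for $f$ up to an error whose $L^2$ norm is $O(L^{-2})=o(\sigma)$.

Take a smooth partition of unity $\{\chi(\cdot-x)\}_{x\in\mathbb Z}$, with $\chi$ supported in $[-1,1]$, and put $f_x=f\chi(\cdot-x)$. For some $e\ge0$ we have $\|f_x\|_{C^m}\le C_f(1+|x|)^e$. Only the terms with $|x|\le L^\delta+1$ matter, and we may assume $\delta(e+1)<1/4$. Summing Proposition 6.1 over these terms gives, for every $k$,
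$$\limsup\|\xi(f)\|_{L^2}\le C\|f\|_{C^m[-\Lambda-1,\Lambda+1]}+C_f\sum_{|x|>\Lambda}(1+|x|)^e\Big(\frac\Lambda{2|x|}\Big)^k.$$
The last sum tends to zero as $k\to\infty$.

Apply the resulting bound to $f$ minus a fixed polynomial. Polynomials are dense in $C^m[-\Lambda-1,\Lambda+1]$, so $f$ is approximable. This proves (i).

7.2. *Necessity.* We construct a sequence with long-range dependence that is visible only to moments of high order.

Let $\tau^{(m)}$, $m\ge1$, be independent stationary symmetric Markov chains on $\{\pm1\}$. Their flip probabilities $\delta_m\in(0,1/2]$ will be chosen below. Given the chains, let the $Z_j$ be independent, with densities
$$\frac12\Big(1+\sum_{m\ge1}2^{-m}\tau^{(m)}_jP_{2m}(x)\Big),\qquad -1\le x\le1. \tag{20}$$
Here $P_{2m}$ is the Legendre polynomial. It is even, bounded by 1 on $[-1,1]$ and orthogonal to all lower powers, and $\int_{-1}^1x^{2m}P_{2m}(x)\,dx>0$.

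The sequence $\{Z_j\}$ is stationary, centered and bounded. Its joint moments of order at most $q$ do not change if the series (20) is truncated at $m=q$. In the truncated model, a moment factors across a gap between indices up to an error exponentially small in the gap. Cumulants of order $q$ therefore decay exponentially in the largest gap. So Assumption 2.2 holds for every choice of the $\delta_m$.

Fix $m$. The constants $c_m,C_m>0$ below do not depend on the flip probabilities. Let $\mathcal T$ be the $\sigma$-field generated by the chains of all rows.

The polynomial $\operatorname{tr}M^m$ is homogeneous of degree $2m$ in the entries of $X$. Only the monomials $X_{1j}^{2m}$ have conditional means that involve the $m$th chain of the first row. Each has coefficient $(H_{11}/L)^m$, and $H_{11}\ge1/2$. Thus
$$\mathbf E(\operatorname{tr}M^m\mid\mathcal T)=\Psi+\gamma\sum_{j=1}^p\tau^{(m)}_{1,j},\qquad \gamma\ge c_mL^{-m}, \tag{21}$$
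where $\Psi$ is independent of that chain.

Always $\|M\|\le3n$, and changing one entry of $X$ changes $M$ by a matrix of rank at most two. It therefore changes $\operatorname{tr}M^m$ by at most $C_mn^m$. The Efron–Stein inequality gives
$$\operatorname{Var}(\operatorname{tr}M^m\mid\mathcal T)\le C_m\,pL^{2m+1}. \tag{22}$$

Suppose $\delta_m=1/(2p)$. The sum in (21) then takes each of the values $\pm p$ with probability at least $1/4$. So (21) differs from its mean by at least $\gamma p$ with probability at least $1/4$. If $p\ge C_mL^{4m+1}$, then (22), Chebyshev's inequality and $\sigma\le\sqrt p$ give
$$\mathbf P\big(|\xi(f_m)|\ge1\big)\ge\frac18,\qquad f_m(x):=\frac{2L^m}{c_m\sqrt p}\,x^m\chi\Big(\frac x{3n}\Big). \tag{23}$$
Here $\chi$ is a fixed smooth function of compact support, equal to 1 on $[-1,1]$. Furthermore,
$$\max_{i\le m}\sup_x(1+|x|)^m|f_m^{(i)}(x)|\le C_mL^{3m}/\sqrt p. \tag{24}$$

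Since $\log p/\log(n+b)$ is unbounded, we can choose a subsequence of triples whose $m$th term satisfies $p\ge C_mL^{4m+1}$ and makes (24) at most $1/m$. Use that term to define $\delta_m$ and $f_m$, and let $\xi_m$ be the corresponding statistic. Then $f_m\to0$ in Schwartz space, while by (23) $\xi_m(f_m)$ does not tend to zero in probability.

Regard the $\xi_m$ as continuous linear maps from Schwartz space to the space of random variables with convergence in probability. They are not equicontinuous. The Banach–Steinhaus theorem ([11], Theorem 2.6) says that a pointwise bounded family of continuous linear maps from an F-space to a topological vector space is equicontinuous. So $\{\xi_m(f)\}$ is unbounded in probability for some Schwartz function $f$. This proves (ii). $\square$

**8. Proof of Theorem 2.5.** Write $X=\mathbf W\Psi^T$, where $\mathbf W=(W_{il})$ has i.i.d. entries and $\Psi_{jl}=\psi(j+l)$. Then $\|\Psi\|\le\|\psi\|_1$.

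Let $X_{(j)}$ consist of the columns of $X$ within distance $b$ of $j$. We use a standard bound: an $m\times m$ matrix of independent copies of $W_0$ has norm at most $3\sqrt m$, except with probability $O(m^{-q})$ for every $q$ (truncate the entries and apply [4], Theorem 5.9). The matrix $X_{(j)}$ is a combination, with coefficients $\psi$, of matrices with such entries and with at most $3L$ rows and columns. Hence
$$\big\|(\|X_{(j)}\|-C\sqrt L)_+\big\|_{L^4}=O(L^{-q})\quad\text{for every } q. \tag{25}$$

Replace $W_{il}$ by an independent copy $W_{il}+t$, and let $M+E_{il}$ be the resulting matrix. For a function $g$ of polynomial growth, put $\Phi=A\circ g(M)$. Then
$$\operatorname{tr}g(M)E_{il}=2t\,(HX\Phi\Psi)_{il}+t^2H_{ii}(\Psi^T\Phi\Psi)_{ll}.$$
Let $I_{il}=\mathbf 1_{|W_{il}|\le2}$. On this event the conditional moments of $t$ given $\mathbf W$ are bounded. Therefore
$$\begin{aligned}\sum_{i,l}\mathbf E\,I_{il}\big(\operatorname{tr}g(M)E_{il}\big)^2&\le C\,\mathbf E\big(\|X\Phi\|_{HS}^2+n\|\Phi\|_{HS}^2\big)\\&\le\frac C{L^2}\sum_j\mathbf E\big(\|X_{(j)}\|^2+n\big)\|g(M)e_j\|^2\\&\le\frac CL\,\mathbf E\operatorname{tr}g(M)^2+o(\sigma^2),\end{aligned} \tag{26}$$
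with $C$ independent of $g$. The last step uses (25). It also uses that $\|g(M)e_j\|^2\le C_g(1+(M^{2q})_{jj})$ for some $q$. Since $M$ is banded, the moments of this quantity are bounded by powers of $L$, uniformly in $p$.

Let $f$ be as in the theorem, and let $\delta>0$. After subtracting a polynomial, we may assume that $f(0)=f'(0)=0$ and $|f''|\le\delta$ on $[-4C_0,4C_0]$. For all large even $k$, the polynomial
$$\phi(x)=\delta x^2+\Big(\frac x{2C_0}\Big)^k$$
satisfies $|f''|\le\phi''$ on $\mathbb R$, and hence $|f'|\le|\phi'|$.

Write $\partial_{il}f=\operatorname{tr}f(M+E_{il})-\operatorname{tr}f(M)$. The trace functionals of the convex functions $\phi\pm f$ are convex, so
$$\big|\partial_{il}f-\operatorname{tr}f'(M)E_{il}\big|\le\partial_{il}\phi-\operatorname{tr}\phi'(M)E_{il}.$$

The variance of $\operatorname{tr}f(M)$ in the single variable $W_{il}$ does not depend on the value of $W_{il}$, and it is at most $\mathbf E((\partial_{il}f)^2\mid\mathbf W)$. Since $\mathbf EI_{il}\ge3/4$, its expectation is at most $\frac43\mathbf EI_{il}(\partial_{il}f)^2$. The Efron–Stein inequality and (26), with $g=f'$ and $g=\phi'$, give
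$$\operatorname{Var}\operatorname{tr}f(M)\le\frac CL\,\mathbf E\operatorname{tr}\phi'(M)^2+C\sum_{i,l}\mathbf E(\partial_{il}\phi)^2+o(\sigma^2).$$

Each term in the orthogonal Hoeffding decomposition of $\operatorname{tr}M^k$ involves at most $2k$ of the $W_{il}$. Hence
$$\sum_{i,l}\mathbf E(\partial_{il}x^k)^2\le4k\operatorname{Var}\operatorname{tr}M^k,$$
and likewise for $x^2$. Lemma 5.1 now gives
$$\limsup\mathbf E\xi(f)^2\le C(\delta^2+k^24^{-k}),$$
with $C$ independent of $\delta$ and $k$. Letting $k\to\infty$ proves approximability. $\square$

**9. Concluding comments.**

1. As in [2], the statistics are centered by their expectations, and we do not expand those expectations. We also keep the assumption that all moments are finite.

2. The limiting covariance may vanish on some test functions. We do not study their fluctuations on finer scales.

3. The function in Theorem 2.4(ii) comes from a category argument and is not explicit. The counterexample is available for every sequence of triples with superpolynomial $p$, including those with $b\to\infty$ and $b/n\to0$. So the hypotheses of [2] alone do not give a CLT for smooth functions, even for bounded data.

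4. For $r\ge3$, Proposition 3.1 gives $a+c\le k-\lfloor r/2\rfloor$, which sharpens inequality (14) of [2]. Equality occurs for every $r\ge3$, by an extension of the example in [2], Section 9. Take $k_1=m=\lfloor(r-1)/2\rfloor$ and $k_2=\dots=k_r=1$. Let each part of $\Pi$ consist of one element of $J_1$ and at least one of the other intervals. Then $a=c=m$ and $k=m+r-1$.
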